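\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=4cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\title{A rational parametrisation of $\Fq[[t]]$ by $\Fq((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that $\Fq[[t]]$ is the set of values of $y/(1+(y^{q}-y)^{2})$ on $\Fq((t))$. This gives a very short proof of the theorem of Anscombe and Koenigsmann that $\Fq[[t]]$ has an existential definition without parameters in the language of rings. The proof consists of one comparison of valuations and one use of Hensel's Lemma.

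The same argument works in every henselian valued field with finite residue field, and so answers a question of Anscombe and Boissonneau.
\end{abstract}

\section{Introduction}

Our subject is the definability of the power series ring $\Fq[[t]]$ in its field of fractions $\Fq((t))$, where $q$ is a power of a prime $p$. Formulas are in the language $\Lring=\{+,-,\cdot,0,1\}$, and `$\exists$-$\emptyset$' means existential and without parameters. We write $\wp(Y):=Y^{q}-Y$.

Anscombe and Koenigsmann \cite[Theorem 1.1]{AK14} proved that $\Fq[[t]]$ is $\exists$-$\emptyset$-definable in $\Fq((t))$. Section \ref{sec:def} contains a short proof of their theorem, in the following sharper form.

\begin{theorem}\label{thm:main}
$\Fq[[t]]$ is defined in $\Fq((t))$ by the $\exists$-$\emptyset$-formula
$$\chi(x)\;:=\;\exists y\;\;y\;\dot{=}\;x\cdot\big(1+(y^{q}-y)^{2}\big).$$
\end{theorem}

Two definitions preceded \cite{AK14}. One goes back to Julia Robinson: it is $\exists y\;1+x^{l}t\,\dot{=}\,y^{l}$, for a prime $l\neq p$, and it uses the parameter $t$. The other, due to Ax \cite{Ax65}, has no parameters but is not existential.

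The proof in \cite{AK14} has two stages. Let $K:=\Fq((t))$, with valuation ring $\cO$ and maximal ideal $\cM$. First, a bounded neighbourhood of $0$ coming from work of Prestel and Ziegler is modified until it becomes a definable set $U$ with $\cM\subseteq U\subseteq\cO$. Second, $\cO$ is recovered as $\Fq+U$. Fehm, following Helbig, shortened the first stage considerably.

\begin{fact}[{\cite[Lemma 2.1]{Feh15}}]\label{fact:Fehm}
Let $f\in\cO[Y]$ be monic, with no zero modulo $\cM$, and let $a\in\cO$ satisfy $f'(a)\notin\cM$. Then $U_{f,a}:=\{f(y)^{-1}-f(a)^{-1}\mid y\in K\}$ satisfies $\cM\subseteq U_{f,a}\subseteq\cO$.
\end{fact}

The shortest earlier proof that we know is due to Anscombe and Boissonneau. They keep Fact \ref{fact:Fehm} and improve the second stage, which brings the number of quantifiers down to one.

\begin{fact}[{\cite[Theorem 3.3 and its proof]{AB26}}]\label{fact:AB}
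There is $f\in\mathbb{Z}[Y]$ to which Fact \ref{fact:Fehm} applies with $a=0$, and then $\cO=\wp^{-1}(U_{f,0})$. Hence $\exists y\;f(y)f(0)\wp(x)\,\dot{=}\,f(0)-f(y)$ defines $\cO$.
\end{fact}

They take $f$ from \cite[Lemma 2.4]{Feh15}, and note in \cite[Example 3.5]{AB26} that $\wp-1$ will also do. With either choice, one lifts solutions in a single residue class, inverts and translates that class to obtain $\cM\subseteq U_{f,0}$, and then passes from $U_{f,0}$ to $\cO$.

Our proof has only one stage, and uses neither of these facts. The function
$$h(Y):=\frac{Y}{1+\wp(Y)^{2}}$$
is the identity to first order at \emph{every} point of the residue field. Thus each $x\in\cO$ is already an approximate solution of $h(Y)=x$, and Hensel's Lemma applies to it directly. There is no intermediate set $U$, no inversion or translation of a residue class, and no passage from $\cM$ to $\cO$. The conclusion is also stronger: $\cO$ is the image of a rational function with integer coefficients. Anscombe and Boissonneau ask in \cite[Question 3.10]{AB26} whether such a function exists.

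Two ideas are borrowed. The device of bounding a function by giving it a denominator with no zero in the residue field is used in all three proofs above. Our particular denominator is, up to signs, that of the Kochen operator $p^{-1}\wp(Y)/(\wp(Y)^{2}-1)$ from \cite{Koc69}, where $q=p$. For odd $p$, \cite[Observation 3.9]{AB26} shows that without the factor $p^{-1}$ this operator has image $\cM$. Putting $Y$ in the numerator in place of $\wp(Y)$ is what yields the whole of $\cO$.

\section{The parametrisation of $\Fq[[t]]$ by $\Fq((t))$}\label{sec:def}

Let $K:=\Fq((t))$, let $v$ be the $t$-adic valuation, and put $\cO:=\Fq[[t]]$ and $\cM:=t\cO$. Congruences are modulo $\cM$. We quote only Hensel's Lemma, in its usual form for polynomials that need not be monic.

\begin{fact}[{\cite[Theorems 1.3.1 and 4.1.3]{EP05}}]\label{fact:Hensel}
If $g\in\cO[Y]$ and $a\in\cO$ satisfy $g(a)\equiv0$ and $g'(a)\not\equiv0$, then $g$ has a zero in $\cO$.
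\end{fact}

\begin{mainagain}
Let $D:=1+\wp^{2}$. An element $x\in K$ lies in $\cO$ if and only if $y=xD(y)$ for some $y\in K$.
\end{mainagain}

\begin{proof}
Every $a\in\cO$ satisfies $a^{q}\equiv a$, so
\begin{equation}\label{eq:D}
D(a)\equiv1\qquad\text{and}\qquad D'(a)=2\wp(a)\wp'(a)\equiv0.
\end{equation}

Suppose that $y=xD(y)$. If $y\in\cO$, then $D(y)$ is a unit by (\ref{eq:D}), so $x\in\cO$. If $vy<0$, then $vD(y)=2q\,vy<vy$, so again $x\in\cO$.

Conversely, let $x\in\cO$ and put $g(Y):=Y-xD(Y)$. By (\ref{eq:D}) we have $g(x)\equiv0$ and $g'(x)\equiv1$, so $g$ has a zero by Fact \ref{fact:Hensel}.
\end{proof}

The proof also shows that $D$ has no zero in $K$. So $h=Y/D$ is defined on all of $K$, and the theorem says that $h(K)=\cO$.

\begin{remark}
One can replace Hensel's Lemma by a direct iteration. For $x,y,z\in\cO$ we have
$$xD(y)-xD(z)=x\big(\wp(y)+\wp(z)\big)\big(\wp(y)-\wp(z)\big)\in t(y-z)\cO.$$
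Hence $y\mapsto xD(y)$ is a contraction of the complete metric space $\cO$, and its fixed point is the required witness. The fixed point is unique, so $h$ restricts to a bijection of $\cO$.
\end{remark}

\begin{remark}
The square in $D$ is there to make $D'$ vanish modulo $\cM$. With $1+\wp$ in place of $D$ we would get $g'=1+x$, and the argument would miss the residue class of $-1$. The quantifier cannot be removed either: a quantifier-free formula in one variable defines a finite or cofinite subset of a field, and $\cO$ is neither.
\end{remark}

\section{Extensions of the theorem}

\subsection{Henselian fields with finite residue field}

A valued field is henselian precisely when Fact \ref{fact:Hensel} holds for its valuation ring \cite[Theorem 4.1.3]{EP05}. For $n\geq2$, put $D_{n}:=1+(Y^{n}-Y)^{2}\in\mathbb{Z}[Y]$ and $h_{n}:=Y/D_{n}$.

\begin{theorem}\label{thm:hens}
Let $(K,\cO)$ be a henselian valued field, of any characteristic, with residue field $\Fq$. Let $n\geq2$ be such that $q-1$ divides $n-1$. Then $D_{n}$ has no zero in $K$, and $h_{n}(K)=\cO$.
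\end{theorem}

\begin{proof}
Every $a\in\cO$ satisfies $a^{n}\equiv a$, so (\ref{eq:D}) holds for $D_{n}$. If $vy<0$, then $vD_{n}(y)=2n\,vy<vy$. These two statements and Fact \ref{fact:Hensel} are all that was used in the proof of Theorem \ref{thm:main}.
\end{proof}

The case $n=q$ gives a positive answer to \cite[Question 3.10]{AB26}, and reproves the $\exists$-$\emptyset$-definability of $\cO$ in this generality \cite[Theorem 2.6]{Feh15}. The choice $n=N!+1$ gives one formula for all residue fields with at most $N+1$ elements. Some restriction on the residue field is unavoidable, since no $\exists$-$\emptyset$-formula works for all finite extensions of $\mathbb{F}_{p}((t))$ \cite[Theorem 4]{CDLM13}.

\subsection{Puiseux series and the perfect hull}

The two further fields treated in \cite{AK14} are special cases.

\begin{corollary}
The formula $\chi$ defines the $t$-adic valuation ring in $\bigcup_{m\geq1}\Fq((t^{1/m}))$ and in the perfect hull of $\Fq((t))$.
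\end{corollary}

\begin{proof}
Both fields are algebraic over $\Fq((t))$, hence henselian, and both have residue field $\Fq$. Apply Theorem \ref{thm:hens} with $n=q$.
\end{proof}

\subsection{Consequences for $\Lval$ and for Hilbert's 10th problem}

Let $(K,\cO)$ be henselian with residue field $\Fq$, and let $\Lval$ be $\Lring$ with a predicate for $\cO$. The parametrisation gives an explicit form of \cite[Proposition 3.3]{AK14}.

\begin{proposition}
$K\setminus\cO$ is defined by $\chi^{*}(x):=\exists y\;\wp(x)\,y\,\dot{=}\,D(y)$. Consequently every existential $\Lval$-formula is equivalent in $K$ to an existential $\Lring$-formula with the same parameters.
\end{proposition}

\begin{proof}
The formula $\chi^{*}(x)$ says that $\wp(x)h(y)=1$ for some $y$. As $h(K)=\cO$, this means that $\wp(x)\notin\cM$. Now $\wp(x)\in\cM$ if $x\in\cO$, while $v\wp(x)=q\,vx<0$ if $x\notin\cO$. This proves the first claim. For the second, move all negations onto atomic formulas. Then, for each term $s$, replace $\neg\cO(s)$ by $\chi^{*}(s)$ and each remaining $\cO(s)$ by $\chi(s)$, using fresh bound variables.
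\end{proof}

Finally, the reduction in \cite[Corollary 3.4]{AK14} of Hilbert's 10th problem over $\cO$ to the same problem over $K$ becomes a substitution, which introduces no new unknowns.

\begin{corollary}
Let $C$ be a subring of $\cO$, and let $f\in C[X_{1},\ldots,X_{m}]$ have degree at most $d$ in each variable. Then $f$ has a zero in $\cO^{m}$ if and only if
$$f\big(h(Y_{1}),\ldots,h(Y_{m})\big)\prod_{i=1}^{m}D(Y_{i})^{d}\;\in\;C[Y_{1},\ldots,Y_{m}]$$
has a zero in $K^{m}$.
\end{corollary}

\begin{proof}
$D$ has no zero in $K$, and $h(K)=\cO$.
\end{proof}

\end{document}
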